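\documentclass{amsart}
\usepackage[english]{babel}
\usepackage{amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\A}{\mathcal A}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\hh}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\newcommand{\ol}{\overline}
\newcommand{\se}{\subseteq}
\newcommand{\epsi}{\varepsilon}

\begin{document}
\title[Amenable actions and splittings]{Amenable actions and splittings\\ over polycyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

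\begin{abstract}
We determine which groups that split over a virtually polycyclic subgroup act faithfully and transitively on a set with an invariant mean. If the edge group has trivial core, the only obstruction is a normal subgroup with the fixed point property~(F) of Glasner and Monod, who settled the case of free products. The characterisation does not extend to splittings over $\Q^3$ or over free groups.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{}
Following von Neumann~\cite{vN}, one asks which actions of a group $G$ on a set $X$ preserve a \emph{mean}, that is, a finitely additive probability measure defined on all subsets of $X$. Such actions are called \emph{amenable}. Van Douwen~\cite{vD} discovered that a non-abelian free group can act amenably in a way that is both faithful and transitive. This led Glasner and Monod~\cite{GM} to study the class~$\A$ of countably infinite groups having a faithful transitive amenable action, and to isolate the following obstruction.

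\begin{definition}
A countable group has \emph{property~(F)} if it fixes a point whenever it acts amenably. It has \emph{virtually~(F)} if some subgroup of finite index has property~(F).
\end{definition}

\begin{theorem*}[Glasner--Monod~\cite{GM}]
A free product of two countably infinite groups lies outside~$\A$ exactly when one factor has property~(F) and the other has virtually~(F).
\end{theorem*}

\subsection{}
We say that $G$ \emph{splits over} $C$ if it is an amalgam $A*_CB$ with $A\neq C\neq B$, or an HNN extension with associated subgroup $C$. The natural sequel to the above theorem is to decide which of these groups belong to~$\A$ (see the introduction of~\cite{Fima}).

Several sufficient conditions are known. Moon treated amalgams of free groups over cyclic subgroups~\cite{Moon1,Moon2}, doubles of amenable groups and certain amalgams over finite groups~\cite{Moon3}. Fima~\cite{Fima} dealt with finite edge groups when the vertex groups have amenable almost free actions with infinite orbits. The most general results are due to Azuelos and Gaboriau~\cite{AG}. They cover virtually compact special groups, many graphs of groups, and every group with infinitely many ends and no non-trivial finite normal subgroup, provided that it has an amenable action without finite orbits. To our knowledge, no necessary and sufficient condition was available for splittings over a non-trivial group, even a finite or cyclic one.

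\subsection{}
Two things can keep a group out of~$\A$. First, a normal subgroup with property~(F) acts trivially in every transitive amenable action. Second, the edge group may contain a normal subgroup that is forced to have non-trivial stabilisers. This happens for $\Z^2\rtimes\SL_2(\Z)$, an amalgam of virtually abelian groups, because of relative property~(T)~\cite{GM}. Our main result is that for polycyclic edge groups nothing else can go wrong. Recall that the \emph{core} of a subgroup is the intersection of its conjugates.

\begin{theorem}\label{thm:main}
Let $G$ be a countable group that splits over a virtually polycyclic subgroup $C$, and let $K$ be the core of $C$. The following are equivalent.
\begin{itemize}
\item[(i)] $G\in\A$.
\item[(ii)] $G$ has an amenable action that is faithful on each orbit.
\item[(iii)] No non-trivial normal subgroup of $G$ has property~(F), and $K$ acts freely on some amenable $G$-set.
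\end{itemize}
\end{theorem}

Nothing is assumed about the vertex groups or about the position of $C$ in them, and $G$ need not be finitely generated. When $K$ is trivial we obtain a dichotomy.

\begin{corollary}\label{cor:faithful}
Let $G$ be a countable group that splits over a virtually polycyclic subgroup $C$ with trivial core. Then $G\notin\A$ if and only if $G$ has a non-trivial normal subgroup $M$ with property~(F), and in that case $MC$ has finite index in $G$. In particular:
\begin{enumerate}
\item If $C$ is finite, then $G\in\A$ if and only if $G$ does not have virtually~(F).
\item If $G$ is residually amenable, or the splitting is an HNN extension, then $G\in\A$.
\end{enumerate}
\end{corollary}

Thus the amenable action without finite orbits that is required in~\cite{AG} exists as soon as $G$ does not have virtually~(F).

\subsection{}
Part of the argument applies to arbitrary edge groups. It involves a relative form of property~(F), which reduces to the usual one for $C=1$.

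\begin{definition}
A group $G$ has \emph{property~(F) modulo} a subgroup $C$ if every amenable $G$-set contains a $G$-orbit on which $C$ is transitive.
\end{definition}

\begin{theorem}\label{thm:general}
Let $G$ be a countable group that splits over a subgroup $C$ with $C\cap gCg^{-1}=1$ for some $g\in G$. If no finite index subgroup containing $C$ has property~(F) modulo $C$, then $G\in\A$.
\end{theorem}

This is only a sufficient condition, but it is enough to classify graph products in terms of their factors. The Glasner--Monod theorem is the case of two vertices.

\begin{corollary}\label{cor:graph}
Let $G$ be a graph product of non-trivial countable groups $G_v$, over a finite graph that has at least two vertices and is not a join. Then $G\notin\A$ if and only if every $G_v$ has virtually~(F) and the vertices whose group lacks property~(F) are pairwise adjacent.
\end{corollary}

\subsection{}
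The following examples mark the limits of Theorem~\ref{thm:main} and Corollary~\ref{cor:faithful}.

\begin{proposition}\label{prop:examples}
\leavevmode
\begin{enumerate}
\item Some group outside~$\A$ splits over an infinite cyclic subgroup with trivial core and maps onto $\Z$. Hence $M$ can have infinite index.
\item Some group that splits over $\Q^3$ satisfies~(ii) but not~(i).
\item Some group that splits over a finitely generated free group satisfies~(iii) but not~(ii).
\end{enumerate}
\end{proposition}

\begin{remark}
Several ideas are borrowed. Modifying an action on a small part of a F{\o}lner set is the method of~\cite{GM}. Assembling a co-amenable subgroup from conjugates of almost co-amenable ones is the method of~\cite{AG}, whose topological transitivity theorem could replace our ping-pong in the proof of Theorem~\ref{thm:general}; compare also~\cite{HMO}. The invariant that can prevent such an assembly in \S\ref{ss:germ} is a version of the \emph{phenotype} of~\cite{CGLMS,Bon}, and the way we coarsen it resembles the reduction of a $G$-set in~\cite{Cor}. Powers of an amenable set were used in~\cite{Fima} to remove fixed points. Our main tool, Lemma~\ref{lem:stab}, uses products to make an invariant of the stabilisers constant.
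\end{remark}

\subsection{}
Section~\ref{sec:gen} contains preliminaries on means, polycyclic groups and trees. Theorems~\ref{thm:main} and~\ref{thm:general} are proved in Section~\ref{sec:proof}. The corollaries and examples are dealt with in Section~\ref{sec:rest}.

\section{Generalities}\label{sec:gen}
\subsection{}
The group $G$ is countable, and so are the $G$-sets on which we consider means; finite sets and groups are allowed. A subgroup $H$ is \emph{co-amenable} if $G/H$ is amenable. We use the following facts from~\cite[\S2]{GM}. Amenability passes to the target of a $G$-map and to invariant subsets of positive mean. Co-amenability is transitive. A group with property~(F) is finitely generated and has no non-trivial amenable quotient. A co-amenable normal subgroup that fixes a point in every amenable $G$-set has property~(F).

A non-empty finite set $F\se X$ is \emph{$(S,\epsi)$-F{\o}lner} if $\sum_{s\in S}|sF\setminus F|<\epsi|F|$. The $G$-set $X$ is amenable if and only if it has such subsets for all finite $S\se G$ and all $\epsi>0$, and they can then be chosen within single orbits. We fix finite sets $S_1\se S_2\se\cdots$ exhausting $G$.

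``Almost every'' (a.e.) means on a set of mean one. Invariant means $\mu$ on $X$ and $\nu$ on $Y$ give an invariant mean on $X\times Y$, assigning to $\Omega$ the value $\int_X\nu\{y:(x,y)\in\Omega\}\,d\mu(x)$.

\begin{definition}
A property $\PP$ of subgroups $H<G$ is \emph{attainable} if, for some invariant mean on some $G$-set, the stabiliser $G_x$ of a.e.\ point has $\PP$. It holds \emph{almost always} if this is so for every invariant mean on every $G$-set.
\end{definition}

A conjugation invariant property is attainable if and only if there are subgroups $H_n$ with that property such that $G/H_n$ contains an $(S_n,1/n)$-F{\o}lner set. Note also that $G$ has property~(F) modulo $C$ if and only if $Gx=Cx$ a.e.\ for every invariant mean, since the set where this fails is $G$-invariant.

\begin{remark}\label{rem:prop}
Suppose that $\PP$ holds almost always. Let $F_n$ be an $(S_n,\epsi_n)$-F{\o}lner set in a $G$-set $X_n$, with $\epsi_n\to0$. Then the proportion of points of $F_n$ whose stabiliser has $\PP$ tends to~$1$. Indeed, every cluster point of the uniform measures on the $F_n$ is an invariant mean on $\bigsqcup X_n$.
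\end{remark}

\subsection{}
Except in Proposition~\ref{prop:modulo}, the next lemma is used with $\Gamma=G$.

\begin{lemma}\label{lem:stab}
Assume that $G$ has property~(F) modulo $\Gamma$. Let $\Phi$ be a partially ordered set on which $\Gamma$ acts, and let $\phi$ be an order-preserving $\Gamma$-equivariant map from the subgroups of $G$ to $\Phi$. Let $\ell\colon\Phi\to\Z\cup\{\pm\infty\}$ be order-preserving and $\Gamma$-invariant, with $\ell(q)<\ell(q')$ whenever $q<q'$ and $\ell(q')$ is finite.

Suppose that there is a least integer $m$ for which $\ell\phi(H)\leq m$ is attainable. Then there is a $\Gamma$-fixed $p\in\Phi$ with $\ell(p)=m$ such that $\phi(H)=p$ is attainable and $\phi(H)\geq p$ almost always.
\end{lemma}

\begin{proof}
Any $\Gamma$-invariant subset of a $G$-set is $G$-invariant up to a null set. So a $\Gamma$-invariant property that holds with positive mean is attainable. Hence $\ell\phi(H)\geq m$ almost always.

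Choose $(X,\mu)$ with $\ell\phi(G_x)=m$ a.e., and let $(Y,\nu)$ be arbitrary. The stabiliser of $(x,y)$ is $G_x\cap G_y$. Thus for a.e.\ $(x,y)$ we have $\ell\phi(G_x\cap G_y)\geq m=\ell\phi(G_x)$, and therefore
\begin{equation}\label{eq:stab}
\phi(G_x)=\phi(G_x\cap G_y)\leq\phi(G_y).
\end{equation}
For $(Y,\nu)=(X,\mu)$, the inequality is a.e.\ an equality. So there is $p$ with $\ell(p)=m$ such that $\{y:\phi(G_y)=p\}$ has mean greater than $1/2$. This set meets its translates, so $p$ is $\Gamma$-fixed. Hence $\phi(H)=p$ is attainable. We may now assume that $\phi(G_x)=p$ a.e., and~\eqref{eq:stab} gives the last assertion.
\end{proof}

\subsection{}
Let $P$ be virtually polycyclic; we refer to~\cite{Segal} for the following. Its subgroups satisfy the ascending chain condition and are closed in the profinite topology (Mal'cev). Its finite subgroups have bounded order. A subgroup has finite index if and only if it has the same Hirsch length as $P$. The profinite completion of $P$ has an open subgroup that is an iterated extension of copies of $\widehat\Z$. Consequently, the closed subgroups of the completion are topologically finitely generated, and its finite subgroups have bounded order.

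We write $V\sim V'$ for commensurable subgroups and $[V]$ for the commensurability class. Classes are ordered by virtual inclusion. When Lemma~\ref{lem:stab} is applied to such classes, $\ell$ is the Hirsch length. The next fact is known, see~\cite{CKRW}.

\begin{lemma}\label{lem:normal}
If $V<P$ is commensurated by $P$, then $[V]$ contains a largest normal subgroup of $P$.
\end{lemma}

\begin{proof}
Let $S$ be a finite symmetric generating set of $P$. By Mal'cev's theorem there is a finite index normal subgroup $P_1$ with $P_1\cap V\se s^{-1}Vs$ for all $s\in S$. Then $P_1\cap V$ is normal. The product of two normal subgroups in $[V]$ is again in $[V]$, so the chain condition provides a largest one.
\end{proof}

\subsection{}\label{ss:trees}
Let $G$ split over $C$ and let $T$ be the Bass--Serre tree~\cite{Serre}. Its edge set is $E=G/C$, and the kernel of the action is the core $K$ of $C$. To \emph{fix} a subtree means to fix it pointwise. For $H<G$ and a subtree or edge $\tau$, we denote by $H_\tau$ the group of elements of $H$ fixing $\tau$. Removing an edge leaves two \emph{half-trees} $\hh$ and $\hh^c$, of which it is the \emph{boundary edge}.

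The splitting is \emph{elementary} if it is an amalgam in which $C$ has index two in both factors, or an ascending HNN extension. Otherwise the action on $T$ is \emph{of general type}: there are two hyperbolic elements with no common fixed end. It is always minimal. A group acting minimally and with general type on a tree contains a non-abelian free group and has the following standard properties (see e.g.~\cite{FLMS}).
\begin{itemize}
\item[(T1)] Every edge lies on the axis of a hyperbolic element.
\item[(T2)] Every half-tree contains a translate of any other half-tree, and contains infinitely many pairwise disjoint half-trees.
\item[(T3)] A normal subgroup acts either trivially, or minimally and with general type.
\end{itemize}

Call $H<G$ \emph{thin} if it preserves a proper non-empty subtree $R$. An element of $H$ fixing an edge then fixes the path from that edge to $R$. Moreover, if $\hh$ is a half-tree disjoint from $R$ with boundary edge $f$, then
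\begin{equation}\label{eq:wander}
h\hh\cap\hh=\varnothing\qquad\text{for all }h\in H\setminus H_f,
\end{equation}
because $f$ and $hf$ are at the same distance from $R$.

\section{Amenable Actions of Groups that Split}\label{sec:proof}
Throughout this section $G$ splits over $C$, with the notation of \S\ref{ss:trees}.

\subsection{}
We begin with the necessity of the conditions in Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:necessary}
If $C$ is virtually polycyclic, then (ii) implies (iii).
\end{lemma}

\begin{proof}
Let $Y$ be an amenable $G$-set with faithful orbits. A normal subgroup of $G$ that fixes a point of $Y$ fixes its orbit, so it is trivial. This applies in particular to normal subgroups with property~(F).

Apply Lemma~\ref{lem:stab} to $\phi(H)=[H\cap K]$. The resulting class is $G$-invariant, so the largest normal subgroup $V$ of $K$ in it is normal in $G$. Some $y\in Y$ is fixed by a finite index subgroup of $V$, hence by a characteristic one, which must be trivial. So $V$ is finite, and it is attainable for $H\cap K$ to be finite, necessarily of bounded order.

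Now apply Lemma~\ref{lem:stab} to $\phi(H)=H\cap K$, with $\ell$ the order. We get a normal subgroup $V'$ of $G$ such that $H\cap K=V'$ is attainable and $V'$ fixes a point of $Y$. Thus $V'=1$.
\end{proof}

\subsection{}
The first step towards the converse produces thin stabilisers.

\begin{proposition}\label{prop:cut}
Either thinness is attainable, or some finite index subgroup $G_0$ containing $C$ has property~(F) modulo $C$.
\end{proposition}

\begin{proof}
Suppose first that, for every $k$, it is attainable to have at least $k$ orbits on $E$. Fix a vertex $o$, a finite set $S\se G$ and $\epsi>0$. Let $E_S$ be the set of edges of the segments $[o,s^{-1}o]$, $s\in S$, and take $k>|S||E_S|/\epsi$. There is a transitive $G$-set $X$ with an $(S,\epsi)$-F{\o}lner set $F$ such that $G$ has at least $k$ orbits on $X\times E$. One of these orbits, say $\omega$, contains at most $|F||E_S|/k$ points of $F\times E_S$. For $x\in X$ let $\omega_x=\{f\in E:(x,f)\in\omega\}$, which is non-empty.

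Let $X'$ be the $G$-set of pairs $(x,R)$, where $R$ is a component of the forest obtained by removing the edges of $\omega_x$ from $T$. All stabilisers in $X'$ are thin. Let $R_x$ be the component containing $o$, and put $F'=\{(x,R_x):x\in F\}$. If $\omega_x\cap E_S=\varnothing$ and $s\in S$, then $s^{-1}o\in R_x$ and hence $sR_x=R_{sx}$. Therefore
$$|sF'\setminus F'|\leq|sF\setminus F|+|F||E_S|/k,$$
and $F'$ is $(S,2\epsi)$-F{\o}lner. So thinness is attainable.

In the remaining case we apply Lemma~\ref{lem:stab}. Here $\phi(H)$ is the partition of $E$ into $H$-orbits, finer partitions are smaller, and $-\ell$ is the number of parts. We obtain a finite $G$-invariant partition of $E=G/C$ whose parts are almost always contained in $H$-orbits. The part containing the trivial coset is $G_0/C$ for a finite index subgroup $G_0\supseteq C$. Thus $G_0\se HC$ almost always, which means that $G_0y=Cy$ a.e.\ for every $G$-invariant mean.

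Finally, let $Y_0$ be an amenable $G_0$-set. The induced $G$-set is a finite union of translates of $Y_0$, and it has an invariant mean giving positive mass to $Y_0$. So $G_0y=Cy$ for some $y\in Y_0$.
\end{proof}

\subsection{}
Thin subgroups can be combined by ping-pong if their edge stabilisers match.

\begin{lemma}\label{lem:pingpong}
Assume that the splitting is not elementary. Let $L<G$ satisfy $L\cap K=1$, fix a vertex $o$, and preserve each of a sequence of disjoint half-trees $\hh_0,\hh_1,\ldots$ not containing $o$. Let $\QQ$ be an attainable conjugation invariant family of subgroups with the following property.
\begin{itemize}
\item[$(*)$] For all $H\in\QQ$ and all $n$, there are a half-tree $\kk\se\hh_n$ with boundary edge $f$ and a conjugate $H'$ of $H$ such that $H'$ preserves a subtree of $\kk$ and $H'_f=L_f$.
\end{itemize}
Then $G\in\A$.
\end{lemma}

\begin{proof}
For $n\geq1$ choose $H_n\in\QQ$ such that $G/H_n$ contains an $(S_n,1/n)$-F{\o}lner set. After conjugating, we may assume that $H_n$ preserves a subtree of a half-tree $\kk_n\se\hh_n$ with boundary edge $f_n$, and that $(H_n)_{f_n}=L_{f_n}$. Let $H$ be generated by $L$ and all the $H_n$. The amenable $G$-set $\bigsqcup G/H_n$ maps to $G/H$, so $G/H$ is amenable.

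Write $h\in H\setminus L$ as $l_0h_1l_1\cdots h_rl_r$ with $l_i\in L$, $h_i\in H_{n_i}$ and $r\geq1$ minimal. By minimality $h_i\notin L$. So $h_i$ does not fix $f_{n_i}$, and by~\eqref{eq:wander} it maps $\kk_{n_i}^c$ into $\kk_{n_i}$.

For $0<i<r$, we claim that $l_i$ maps $\kk_{n_{i+1}}$ into $\kk_{n_i}^c$. If $n_i\neq n_{i+1}$, this holds because $l_i$ preserves $\hh_{n_{i+1}}$. If $n_i=n_{i+1}$, minimality gives $l_i\notin H_{n_i}$. Then $l_i$ does not fix $f_{n_i}$, and \eqref{eq:wander} applies to $L$.

It follows that $ho\in l_0\kk_{n_1}\se\hh_{n_1}$. Hence $H_o=L$ and the orbit $Ho$ misses $\hh_0$. By (T3) and (T2), the core of $H$ is contained in $K$, and thus in $H_o\cap K=L\cap K=1$. So $G/H$ is faithful.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Suppose that the splitting is elementary. In the amalgam case $C$ is normal, hence trivial, and $G$ is amenable. In the ascending case $C$ is co-amenable~\cite{MP} and has trivial core. In both cases $G\in\A$.

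Otherwise we apply Lemma~\ref{lem:pingpong} with $L=1$ and $\QQ$ the family of all thin subgroups, which is attainable by Proposition~\ref{prop:cut}. By assumption there are half-trees $\kk'\se\kk$ whose boundary edges $f',f$ satisfy $G_f\cap G_{f'}=1$. By (T2) we can translate them so that $\kk\se\hh_n$. Again by (T2), any thin subgroup has a conjugate $H'$ preserving a subtree of $\kk'$. Then $H'_f$ fixes $f'$ and is trivial, which proves~$(*)$.
\end{proof}

\subsection{}
For polycyclic $C$, the second alternative of Proposition~\ref{prop:cut} comes from a normal subgroup.

\begin{proposition}\label{prop:modulo}
Let $G_0$ be a countable group with property~(F) modulo a virtually polycyclic subgroup $C$. Then $G_0=MC$ for a normal subgroup $M$ with property~(F).
\end{proposition}

\begin{proof}
We work with $G_0$-sets and use Lemma~\ref{lem:stab} twice with $\Gamma=C$. First take $\phi(H)=[H\cap C]$. By Lemma~\ref{lem:normal} the resulting class contains some $V_0\lhd C$, and $V_0$ is almost always virtually contained in $H$. Next take $\phi(H)=(H\cap C)V_0$, with $\ell$ the index of $V_0$. This index is bounded when $H\cap C\sim V_0$, so the lemma applies. We obtain $V\lhd C$ with $V\sim V_0$, and a $G_0$-set $X$ with an invariant mean, such that $C_x\se V$ a.e. Discarding an invariant null set, we assume that $G_0x=Cx$ and $C_x\se V$ for all $x\in X$.

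Define $\theta_x\colon G_0\to C/V$ by $\theta_x(g)=cV$, where $c\in C$ satisfies $gx=cx$. This is well defined, and $\theta_x(gh)=\theta_{hx}(g)\theta_x(h)$. For a.e.\ $(x,x')\in X\times X$ we have $G_0(x,x')=C(x,x')$, and hence $\theta_x=\theta_{x'}$. So there is a map $\theta$ for which $X_0=\{x:\theta_x=\theta\}$ has mean greater than $1/2$. As $X_0$ meets $h^{-1}X_0$ for every $h$, the map $\theta$ is a homomorphism. Its kernel $N$ is co-amenable.

Let $Y$ be any amenable $G_0$-set. There is $(x,y)\in X_0\times Y$ such that $G_0(x,y)=C(x,y)$ and $Vy$ is finite, since both conditions hold a.e.\ on $X\times Y$. For $n\in N$ write $n(x,y)=c(x,y)$ with $c\in C$. Then $c\in V$ because $\theta_x(n)$ is trivial. Thus $Ny\se Vy$ is finite. Consequently the intersection $M$ of all finite index subgroups of $N$, which is normal in $G_0$, fixes a point in every amenable $G_0$-set.

If $N_1$ has finite index in $N$, then $G_0/N_1$ is amenable and transitive. So $G_0=CN_1$, whence $N=(C\cap N)N_1$. The virtually solvable group $C\cap N$ is therefore dense in the profinite completion of $N$. That completion is then virtually solvable, and so is its subgroup $N/M$. Hence $M$ is co-amenable in $G_0$, and so it has property~(F). Finally $G_0=CM$, since $G_0/M$ is amenable and transitive.
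\end{proof}

\subsection{}\label{ss:germ}
From now on $C$ is virtually polycyclic and the splitting is not elementary. Among the finite subtrees containing an edge, choose $\sigma$ so that $D=G_\sigma$ has minimal Hirsch length. For every finite subtree $\tau\supseteq\sigma$, the group $G_\tau$ has finite index in $D$. Hence $D$ is commensurated by $G$ and has finite orbits on $T$.

If $D$ is infinite, we cannot expect the edge stabilisers in~$(*)$ to be trivial, and we have to make them agree. Say that $H$ and $H'$ have \emph{the same germ} if $H_\tau=H'_\tau$ for some finite subtree $\tau$, and hence for all larger ones.

\begin{proposition}\label{prop:germ}
Suppose that thinness is attainable and that $K$ acts freely on an amenable $G$-set $Y$. Then there is an attainable conjugation invariant family $\QQ$ of thin subgroups that all have the same germ and meet $K$ trivially.
\end{proposition}

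\begin{proof}
\emph{The commensurability class.} The map $H\mapsto[H\cap D]$ is equivariant because $D$ is commensurated. Lemmata~\ref{lem:stab} and~\ref{lem:normal} give $W\lhd D$, commensurated by $G$, such that $H\cap D\sim W$ is attainable and $W$ is almost always virtually contained in $H$. Applying the latter to $Y$, we see that $W\cap K$ is finite.

\smallskip
\emph{A completion.} The finite index subgroups of $D$ form a basis of identity neighbourhoods for a Hausdorff group topology on $G$. Let $\widehat G$ be the completion (the Belyaev completion, see~\cite{RW}); bars denote closures in $\widehat G$. The subgroup $\ol D$ is compact and open, it is the profinite completion of $D$, and $\ol D\cap G=D$. For $H<G$ we have $\ol H\cap\ol D=\ol{H\cap D}$, and Mal'cev's theorem then gives $\ol H\cap G=H$. The action on $T$ extends continuously to $\widehat G$. Its kernel is the compact group $Z=\bigcap_\tau\ol{G_\tau}$, where $\tau$ ranges over the finite subtrees containing $\sigma$.

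The group $Z/(Z\cap\ol W)$ embeds in the profinite completion of $D/W$, so its finite subgroups have bounded order. Therefore, among the closed normal subgroups of $Z$ commensurable with $Z\cap\ol W$, there is a largest one. It is normal in $\widehat G$, since $G$ commensurates $Z\cap\ol W$. Being topologically finitely generated, it has arbitrarily small open characteristic subgroups. We thus find compact normal subgroups $Z_1\supseteq Z_2\supseteq\cdots$ of $\widehat G$ that are open in $Z\cap\ol W$ and have trivial intersection.

Apply Lemma~\ref{lem:stab} to $\phi_j(H)=(\ol H\cap Z)Z_j$, with $\ell$ the index of $Z_j$. When $H\cap D\sim W$ this index is finite, and it is bounded for fixed $j$. We get a group $P_j$, normalised by $G$ and containing $Z_j$ with finite index, such that $\phi_j(H)=P_j$ is attainable and $\phi_j(H)\supseteq P_j$ almost always. For a suitable $H$ we have $P_{j+1}\se\phi_{j+1}(H)\se\phi_j(H)=P_j$. The groups $P_j\cap K$ are finite because $\ol W\cap K=W\cap K$ is. They therefore stabilise at a finite normal subgroup $N$ of $\widehat G$, contained in $K$.

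\smallskip
\emph{The group $N$ is trivial.} Choose $(S_n,2^{-n})$-F{\o}lner sets $F_n\se Y$, and pick points $y_n\in F_n$ independently and uniformly at random. For $n\leq n'$ put
$$B_{n,n'}=Z\cap\bigcap_{m=n}^{n'}\ol{G_{y_m}},\qquad B_n=\bigcap_{n'\geq n}B_{n,n'}.$$
The set $F_n\times\cdots\times F_{n'}$ is $(S_n,2^{1-n})$-F{\o}lner. Fix $j$. By Remark~\ref{rem:prop}, the probability that $N\se B_{n,n'}Z_j$ tends to~$1$ as $n\to\infty$, uniformly in $n'$. These events decrease with $n'$, and by compactness their intersection is the event $N\se B_nZ_j$. So almost surely, for every $j$ there is $n$ with $N\se B_nZ_j$. Fix such an outcome. Then $N$ lies in the closure $B$ of the increasing union of the $B_n$.

Suppose that a prime $p$ divides $|N|$. Choose Sylow pro-$p$ subgroups $\Pi_n$ of $B_n$ with $\Pi_n\se\Pi_{n+1}$. The closure $\Pi$ of their union is a Sylow subgroup of $B$, as one checks in each finite quotient of $B$. Since $\Pi$ is topologically finitely generated, its Frattini subgroup is open, and hence $\Pi=\Pi_n$ for large $n$. Since $N$ is normal, it meets $\Pi$ non-trivially. Thus a non-trivial element of $K$ lies in $\ol{G_{y_n}}\cap G=G_{y_n}$, contradicting freeness.

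\smallskip
\emph{The family.} Fix $j$ with $P_j\cap K=1$. Let $\QQ$ consist of the thin subgroups $H$ such that $H\cap D\sim W$ and $\ol H\cap Z=P_j$. It is conjugation invariant, and its members meet $K$ trivially.

Take three $G$-sets attaining respectively thinness, $H\cap D\sim W$ and $\phi_j(H)=P_j$. On their product, a.e.\ stabiliser $H$ has all three properties: the upper bounds pass to subgroups, and the lower bounds hold almost always. For such an $H$ let $H^+=G\cap\ol HZ_j$. The subgroup $(\ol H\cap\ol W)Z_j$ is open in $\ol W$, so it is the closure of its intersection with $W$. It follows that $\ol{H^+}=\ol HZ_j$, and hence $\ol{H^+}\cap Z=P_j$. Moreover $H$ has finite index in $H^+$, since $\ol H\cap Z_j$ has finite index in $Z_j$. The two groups preserve the same subtrees. So $H^+\in\QQ$, and the maps $G/H\to G/H^+$ show that $\QQ$ is attainable.

Finally let $H,H'\in\QQ$. As $H\cap D\sim H'\cap D$, the set $\ol{H\cap D}\setminus\ol{H'}$ is compact. It is disjoint from $Z$, hence from some $\ol{G_\tau}$ with $\tau\supseteq\sigma$. Thus $H_\tau\se\ol{H'}\cap G=H'$. By symmetry, $H$ and $H'$ have the same germ.
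\end{proof}

\subsection{}
To verify~$(*)$ for this family, we need elements that reverse a half-tree while preserving an edge stabiliser. They come from the next two lemmata.

\begin{lemma}\label{lem:central}
Let $L<D$ be commensurated by $G$, with $L\cap K=1$. Let $\Sigma$ be the group of elements of $G$ that centralise some finite index subgroup of $L$. Then $\Sigma$ acts minimally and with general type on $T$.
\end{lemma}

\begin{proof}
The subgroup $\Sigma$ is normal, so by (T3) it suffices to show that $\Sigma\not\se K$. If $L$ is finite, then $\Sigma=G$. Otherwise choose a torsion-free solvable subgroup $L_0$ of finite index in $L$ with minimal derived length $d$, and such that, subject to this, $U=L_0^{(d-1)}$ has minimal Hirsch length. Then $U$ is infinite abelian. Replacing $L_0$ by a finite index subgroup replaces $U$ by a finite index subgroup, so $G$ commensurates $U$.

Let $U_1,U_2$ be conjugates of $U$, and choose $m\geq1$ such that the groups $U_i^m$ of $m$-th powers lie in $U_1\cap U_2$. Some finite index subgroup $L_1$ of $L$ normalises both $U_i$ and acts trivially on both finite groups $U_i/U_i^m$. For $l\in L_1$ and $u_i\in U_i$ we have $lu_il^{-1}=u_iz_i$, where $z_i\in U_1\cap U_2$ is central in $\langle U_1,U_2\rangle$. So $l$ commutes with $[u_1,u_2]$, and $[U_1,U_2]\se\Sigma$.

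If $\Sigma\se K$, then the normal closure of $U$ is abelian modulo $K$. By (T3) it lies in $K$, which contradicts $L\cap K=1$.
\end{proof}

\begin{lemma}\label{lem:half}
Let $\Sigma_0<G$ act minimally and with general type on a subtree $T_0$, and let $\kk$ be a half-tree with boundary edge in $T_0$. If $u\in G$ fixes $\kk\cap T_0$, then it fixes $T_0$.
\end{lemma}

\begin{proof}
By (T2) there are $s_0,s_1,\ldots\in\Sigma_0$ such that the sets $\mathfrak l_n=s_n\kk^c\cap T_0$ are disjoint. The element $u_n=s_nus_n^{-1}$ fixes $\mathfrak l_m$ for all $m\neq n$. If $u$ does not fix $T_0$, then $u_n$ does not fix $\mathfrak l_n$. The groups $\langle u_1,\ldots,u_n\rangle$ then increase strictly. This is impossible, since they all fix an edge of $\mathfrak l_0$.
\end{proof}

\begin{proposition}\label{prop:place}
If there is a family $\QQ$ as in Proposition~\ref{prop:germ}, then $G\in\A$.
\end{proposition}

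\begin{proof}
Let $L$ be the intersection of $D$ with some member of $\QQ$. Then $L\cap K=1$. All members of $\QQ$ and all conjugates of $L$ have the same germ as $L$; in particular $G$ commensurates $L$. Let $\Sigma$ be as in Lemma~\ref{lem:central}. None of this changes if $L$ is replaced by $L_\tau$ for a finite subtree $\tau$.

By (T1), any finite subtree lies in the minimal subtree $T_0$ of a finitely generated subgroup $\Sigma_0<\Sigma$ of general type. The group $\Sigma_0$ centralises a finite index subgroup of $L$. The fixed subtree of the latter is non-empty and $\Sigma_0$-invariant, so it contains $T_0$. Thus $L_{T_0}$ has finite index in $L$, and it equals $L_\tau$ for some finite $\tau$.

Fix one such subtree and call it $T_*$. Take a finite $D$-invariant subtree $\tau\supseteq\sigma$ so large that $L_\tau$ fixes $T_*$ and that $(dLd^{-1})_\tau=L_\tau$ for all $d$ in a finite generating set of $D$. Replacing $L$ by $L_\tau$, we may assume that $L$ fixes $T_*$ and is normal in $D$. Choose a vertex $o\in T_*$ and disjoint half-trees $\hh_n$ that avoid $o$ and have their boundary edges in $T_*$. By Lemma~\ref{lem:pingpong}, it remains to check~$(*)$.

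Let $H\in\QQ$ and $\hh=\hh_n$. By (T2) we may conjugate $H$ so that it preserves a subtree $R$ disjoint from $\hh$. Choose a finite subtree $\tau$, containing $\sigma$ and the boundary edge of $\hh$, such that $H_\tau=L_\tau$. Choose $\Sigma_0$ and $T_0\supseteq\tau$ as above. Put $J=L_{T_0}=H_{T_0}$, a finite index subgroup of $L$.

\smallskip
\emph{We may assume that $\Sigma_0$ normalises $J$.} The group $G_{T_0}\se D$ is normalised by $\Sigma_0$, and $J$ is normal in it. The $\Sigma_0$-conjugates of $J$ are therefore commensurable normal subgroups of $G_{T_0}$. By the chain condition, the group that they generate contains $J$ with finite index. That group has only finitely many subgroups of this index, so a finite index subgroup of $\Sigma_0$ normalises $J$. This subgroup still acts minimally and with general type on $T_0$.

\smallskip
\emph{There is a half-tree $\kk\se\hh$ with boundary edge $f$ in $T_0$ such that $H_f=L_f=J$.} Let $I$ be $H$ or $L$, and consider half-trees $\kk\se\hh$ with boundary edge $f$ in $T_0$. Since $I$ preserves a subtree disjoint from $\hh$, the group $I_f\supseteq J$ decreases as $\kk$ shrinks. Shrink $\kk$ until the Hirsch length of $I_f$ can drop no further. Then $I_f$ has finite orbits on the edges of $\kk\cap T_0$. By (T2) this subtree contains a translate of $\sigma$. So $I_f$ is virtually contained in a conjugate of $D$, and hence in $G_\tau$. As $I_\tau=L_\tau$, it follows that $J$ has finite index in $I_f$.

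We can therefore shrink $\kk$ until $I_f$ itself no longer decreases. Then $I_f$ fixes $\kk\cap T_0$, and Lemma~\ref{lem:half} gives $I_f=I_{T_0}=J$. Doing this for $H$ and then for $L$ proves the claim.

\smallskip
By (T2) for $\Sigma_0$, there is $g\in\Sigma_0$ with $g\kk^c\se\kk$. The group $H'=gHg^{-1}$ preserves $gR\se g\kk^c\se\kk$, and it contains $gJg^{-1}=J$. An element of $H'_f$ fixes the path from $f$ to $gR$, and so it fixes $gf$. Thus $H'_f\se H'_{gf}=gH_fg^{-1}=J$. Hence $H'_f=J=L_f$, which is~$(*)$.
\end{proof}

\subsection{}
All the ingredients are now in place.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (i) implies~(ii), which implies~(iii) by Lemma~\ref{lem:necessary}. Assume~(iii). If the splitting is elementary, then $G$ is amenable and~(i) holds. Suppose that it is not.

If thinness were not attainable, Propositions~\ref{prop:cut} and~\ref{prop:modulo} would give a finite index subgroup $G_0=MC$, where $M\lhd G_0$ has property~(F). Here $M\neq1$, because $G$ contains a non-abelian free group. Each conjugate of $M$ lies in $G_0$, having no proper subgroup of finite index. It then has trivial image in the amenable group $G_0/M$. So $M$ would be normal in $G$, contrary to~(iii).

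Thus thinness is attainable, and Propositions~\ref{prop:germ} and~\ref{prop:place} give $G\in\A$.
\end{proof}

\section{Remaining proofs}\label{sec:rest}
\subsection{}
The equivalence in Corollary~\ref{cor:faithful} is the case $K=1$ of Theorem~\ref{thm:main}. Let $M\neq1$ be a normal subgroup with property~(F). Then $G$ is not amenable, so the splitting is not elementary and $M$ acts minimally by (T3). Being finitely generated, $M$ has finitely many orbits on $E$. In other words, $MC$ has finite index.

If $C$ is finite, this gives virtually~(F). Conversely, all transitive amenable actions of a group with virtually~(F) are on finite sets. This proves~(1). For~(2), note that $M$ has trivial image in every amenable quotient of $G$. So $G$ is not residually amenable. Nor is the splitting an HNN extension, for then $MC$ would lie in the kernel of the canonical map onto $\Z$.

\subsection{}
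We turn to Corollary~\ref{cor:graph}. Suppose that each $G_v$ has a finite index subgroup $G_v^0$ with property~(F), necessarily normal, and that the vertices with $G_v^0\neq G_v$ are pairwise adjacent. Then the normal closure $M$ of all the $G_v^0$ has finite index in the finitely generated group $G$. So $M$ is generated by finitely many conjugates of the $G_v^0$. Each of these fixes a.e.\ point for every invariant mean, and hence so does $M$. Thus $G\notin\A$.

In the opposite case, one of the following holds: some $G_v$ does not have virtually~(F), or there are distinct non-adjacent vertices $u,v$ whose groups both have non-trivial finite quotients. The group $G$ splits over the subgroup $C$ generated by the groups of the neighbours of $v$. It has a quotient without virtually~(F) in which $C$ dies: respectively $G_v$, or a free product of two non-trivial finite groups. Hence no finite index subgroup containing $C$ has property~(F) modulo $C$.

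To apply Theorem~\ref{thm:general}, we must find $g$. The complement of the graph is connected, so it has a closed walk from $v$ visiting every vertex. Let $g$ be a product of non-trivial elements of the successive vertex groups along this walk. Suppose that $ag=gb$, where $a,b$ are non-empty reduced words in $C$. Both sides are reduced. By the normal form theorem~\cite{Green}, they differ by swaps of consecutive letters from adjacent vertices. The only letter of $g$ that can be moved to the front of $gb$ is the first one, which lies in $G_v$. So the first letter of $a$ comes from $b$ and has passed every letter of $g$, including one from its own vertex. This is impossible, so $C\cap gCg^{-1}=1$.

\subsection{}
For Proposition~\ref{prop:examples}, let $A$ be a free product of two infinite simple Kazhdan groups. It has property~(F)~\cite{GM} and trivial centre, and it contains an element $a$ of infinite order. We also use that every amenable action of a Kazhdan group has a finite orbit~\cite{GM}; hence a.e.\ orbit is finite.

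\smallskip
(1) Amalgamate two copies of $A\times\Z$ along $C=\langle(a,1)\rangle$. The core of $C$ is trivial because no non-trivial power of $a$ is central in $A$. Since $A\times\Z=A\rtimes C$, the amalgam is $(A*A)\rtimes\Z$. Its normal subgroup $A*A$ has property~(F).

\smallskip
(2) Let $V=\Q^3$, $\Lambda=\SL_3(\Q)$ and
$$G=V\rtimes(\Lambda*\Z)=(V\rtimes\Lambda)*_V(V\times\Z).$$
With $R_n=\Z[1/n!]$, the subgroups $G_n=R_n^3\rtimes(\SL_3(R_n)*\Z)$ increase and exhaust $G$. Hence $\bigsqcup G/G_n$ is amenable. Each $G_n$ is thin, so its core lies in $V$ by (T3). The core is then a proper $\Lambda$-invariant subgroup of $V$, hence trivial. This gives~(ii).

Now let $X$ be a transitive amenable $G$-set. The subgroups $G_x\cap V$, for $x\in X$, form a transitive amenable $\Lambda$-set. Cornulier~\cite{Cor} proved that all such $\Lambda$-sets are finite. As $\Lambda$ is infinite and simple, $G_x\cap V$ is a single $\Lambda$-invariant subgroup, equal to $0$ or $V$. It is not $0$, because the Kazhdan group $\Z^3\rtimes\SL_3(\Z)$ has a finite orbit in $X$. So $V$ acts trivially and~(i) fails.

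\smallskip
(3) The group $\Lambda=\SL_3(\Z)$ contains a finitely generated free subgroup $C$ that is profinitely dense~\cite{SV}. It has infinite index, and therefore trivial core by the normal subgroup theorem. Let $G=(A\times C)*_C\Lambda$. In an amenable $G$-set, a.e.\ point $x$ is fixed by $A$ and has a finite $\Lambda$-orbit. By density $\Lambda x=Cx$, and $A$ fixes this set pointwise. It is thus a finite $G$-orbit, and~(ii) fails.

If $M\neq1$ were a normal subgroup with property~(F), then $MC$ would have finite index, as in \S4.1. But the retraction of $G$ onto the residually finite group $\Lambda$ kills $M$, and so it maps $MC$ onto $C$. This contradiction shows that~(iii) holds.

\subsection{}
One case remains open. Suppose that $G$ splits over an arbitrary subgroup $C$ with $C\cap gCg^{-1}=1$ for some $g$. Does (ii) imply~(i)? By Theorem~\ref{thm:general}, a counterexample would have a finite index subgroup with property~(F) modulo $C$. We also do not know whether (ii) implies~(i) for all finitely generated groups.

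\end{document}
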